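# A short proof of the resolution theorem for imaging in random media with convex optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of point sources in a random medium by $l_1$ deconvolution of their coherent interferometric (CINT) image. The resolution theorem of Borcea and Kocyigit bounds the part of the minimizer that lies away from well separated sources. We give a short proof that this part is zero, because the minimizer is the true vector of intensities. One argument covers the narrowband and broadband regimes. In the continuum approximation used in the original analysis, the proof takes a few lines. We also remove that approximation and treat the finite, underdetermined system. This requires a sampling step below a threshold that is independent of the sources and of the reconstruction mesh.

## 1. Introduction

Waves that cross a random medium reach an array of receivers with distorted phases. The CINT method [3] forms statistically stable images from such data, but the images are blurred. Borcea and Kocyigit [5] computed the blurring kernel in a narrowband and a broadband regime, and proposed to remove the blur by $l_1$ optimization.

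Their main result [5, Theorem 5.5] says that the minimizer concentrates near the sources when these are separated on the scale of the CINT resolution. Its proof has three stages. A theorem from [4] reduces the claim to a bound on an interaction coefficient. The correlations of the columns of the measurement matrix are then computed, with sums replaced by integrals. Finally, these correlations are summed over the sources. The last two stages are carried out separately in each regime, and the broadband case requires long estimates of error functions.

We prove a stronger conclusion, exact recovery, without any of these stages. After a change of variables, both kernels are convolutions with a positive, exponentially decaying Fourier transform. This settles the matter at once in the continuum approximation of [5]. For the finite matrix we add two observations. Minimality implies that the error is controlled by four local moments per source, and the data constraint implies that these moments are a small fraction of the error. Hence the error vanishes.

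Exact recovery is usually established by constructing a dual certificate, as in [6, 10]. The closest results for sampled Gaussian kernels are the theorems of Bernstein and Fernandez-Granda [1] in one dimension and of McDonald, Bernstein and Fernandez-Granda [9] in two; see [2] for more general kernels. The first two give numerical sampling thresholds, by computer-assisted estimates. Our threshold is not explicit, but we have no interpolation system to invert and no certificate to verify.

Several ingredients are borrowed. The control of the error by local moments and a Taylor remainder comes from Candès and Fernandez-Granda [7, Section 2]. Our test functions are compactly supported versions of the bumps and waves of [1, 9]. Analyzing one kernel through a more convenient one is also the idea of the kernel switch in [8]. The density argument is the classical one associated with Wiener's Tauberian theorem [11, Chapter 9].

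Section 2 describes the model. The results and their proofs are in section 3, and section 4 is a summary. Appendix A contains two examples that are not needed for the proofs.

## 2. Formulation of the inverse problem

We write points as $z=(z_\perp,z_3)$, with cross-range $z_\perp\in\mathbb R^2$ and range $z_3$. The CINT resolution lengths in these directions are $R$ and $R_3$. The imaging region is
$$\mathfrak D=[-D/2,D/2]^2\times[-D_3/2,D_3/2].$$
The scaling in [5] has $D\gg R$ and $D_3\gg R_3$. We need only $D\ge 2R$ and $D_3\ge 2R_3$.

### 2.1. The blurring kernel

The image is sampled at $N_y$ points $y\in\mathfrak D$, and the intensities are sought on a mesh $\mathfrak D_z\subset\mathfrak D$ of $N_z$ points. Up to a constant factor, the broadband measurement matrix $\mathcal M$ of [5, Section 4.3] has entries
$$
m_{y,z}=\frac1\mu\exp\left[-\frac{|z_\perp-y_\perp|^2}{2R^2}-\frac{\big(z_3-y_3+\frac{|z_\perp|^2-|y_\perp|^2}{2L}\big)^2}{2R_3^2\mu^2}\right],\qquad \mu^2=1+\frac{|z_\perp-y_\perp|^2}{2\theta^2R^2}.
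$$
Here $L$ is the distance to the array and $\theta$ is a parameter of order one. In the narrowband regime $\mu=1$ and the term containing $L$ is absent.

From now on we measure cross-range coordinates in units of $R$ and range coordinates in units of $R_3$. Both regimes then take the form
$$m_{y,z}=K\big(\Phi(z)-\Phi(y)\big),\tag{2.1}$$
where
$$
K(x)=\frac{1}{\sqrt{1+\gamma|x_\perp|^2}}\exp\left[-\frac{|x_\perp|^2}{2}-\frac{x_3^2}{2(1+\gamma|x_\perp|^2)}\right],\qquad
\Phi(z)=\Big(z_\perp,\;z_3+\frac\kappa2|z_\perp|^2\Big).
$$
The narrowband parameters are $\gamma=\kappa=0$, and the broadband ones are $\gamma=1/(2\theta^2)$ and $\kappa=R^2/(LR_3)$.

Fix a number $\Lambda\ge1+\kappa D/R$. We can take $\Lambda=1$ in the narrowband regime. In the broadband regime $\kappa D/R=6D/(\theta a)$, where the aperture $a$ satisfies $D\lesssim a$, so $\Lambda$ is of order one. The function $\kappa|z_\perp|^2/2$ has Lipschitz constant at most $\Lambda-1$ on $\mathfrak D$. Therefore
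$$\Lambda^{-1}|z-z'|\le|\Phi(z)-\Phi(z')|\le\Lambda|z-z'|,\qquad z,z'\in\mathfrak D.\tag{2.2}$$

The only calculation we need with the kernel is its Fourier transform. Two Gaussian integrals, first in $x_3$ and then in $x_\perp$, give
$$
\widehat K(\xi)=\sqrt{2\pi}\,e^{-\xi_3^2/2}\int_{\mathbb R^2}e^{-w|x_\perp|^2/2-i\xi_\perp\cdot x_\perp}\,dx_\perp=\frac{(2\pi)^{3/2}}{w}\,e^{-Q}>0,\tag{2.3}
$$
where $w=1+\gamma\xi_3^2$ and $Q=\xi_3^2/2+|\xi_\perp|^2/(2w)$. Every derivative of $\widehat K$ equals $e^{-Q}$ times a polynomial in $\xi$ and $1/w$. Moreover $w\ge1$ and
$$|\xi|\le|\xi_\perp|+|\xi_3|\le\frac{|\xi_\perp|^2}{2w}+\frac w2+\frac{1+\xi_3^2}{2}\le1+(1+\gamma)Q.$$
Thus, with $c=1/(2+2\gamma)$,
$$|\partial^\beta\widehat K(\xi)|\le C_\beta\, e^{-c|\xi|}\quad\text{for every multi-index }\beta.\tag{2.4}$$
In particular, $K$ belongs to the Schwartz space $\mathcal S$.

### 2.2. The optimization problem

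The sources form a set $Y=\{y_1,\dots,y_{N_s}\}\subset\mathfrak D_z$, which supports the vector $u\in\mathbb R^{N_z}$ of intensities. We denote by $u_\star$ any solution of
$$\min_{v\in\mathbb R^{N_z}}\|v\|_1\quad\text{subject to}\quad\mathcal Mv=\mathcal Mu.\tag{2.5}$$

The resolution estimate is false for coarse sampling (Appendix A.1), so some assumption on the samples is necessary. In [5, Appendix E] it enters when sums over the samples are replaced by integrals. For the columns $m_z$ of $\mathcal M$, it reads as follows.

**(C) Continuum approximation.** There is a constant $c_0>0$ such that
$$m_z\cdot m_{z'}=c_0\int_{\mathbb R^3}m_{y,z}\,m_{y,z'}\,dy,\qquad z,z'\in\mathfrak D_z.$$

This idealizes the limit of vanishing sampling step and neglects the boundary of $\mathfrak D$. We prove the theorem under (C), and also for the actual finite matrix under the following condition.

**(S) Sampling with step $h$.** Every point of $\mathfrak D$ lies within distance $h$ of a sample point.

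## 3. Resolution analysis

### 3.1. Definitions

We use two notions from [5], written in our units.

**Definition 3.1.** The set $Y$ is $(\alpha,\alpha_3)$-separated if any two of its points differ by at least $\alpha$ in a cross-range coordinate or by at least $\alpha_3$ in range.

The corresponding physical lengths are $H=\alpha R$ and $H_3=\alpha_3R_3$.

**Definition 3.2.** The correlation of two mesh points and the associated balls are
$$\mathcal I_{z,z'}=\frac{|m_z\cdot m_{z'}|}{\|m_z\|_2\|m_{z'}\|_2},\qquad\mathscr B_r(z)=\{z'\in\mathfrak D_z:\ 1-\mathcal I_{z,z'}<r\}.$$

### 3.2. Results

**Theorem 3.3.** *There is $h_0>0$, depending only on $\gamma$ and $\Lambda$, with the following property. Let $Y$ be $(\alpha,\alpha_3)$-separated with $\alpha,\alpha_3\ge1$. Assume either (C), or (S) with $h\le h_0$. Then $u_\star=u$.*

The threshold $h_0$ does not depend on $\alpha$, $\alpha_3$, the number of sources or the mesh. In the narrowband regime it is an absolute constant. Under (S) the ratio $N_z/N_y$ can therefore be arbitrarily large, and the sources may lie on the boundary of $\mathfrak D$.

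The next statement contains Theorem 5.5 and Corollary 5.6 of [5].

**Corollary 3.4.** *Under the same assumptions, let $r\in(0,1)$ be such that the balls $\mathscr B_r(y_s)$ are disjoint. Let $u_\star^{(o)}$ be the restriction of $u_\star$ to the complement of their union. Let $\overline u_\star$ be supported in $Y$, with $\overline u_\star(y_s)=\sum_{z\in\mathscr B_r(y_s)}\mathcal I_{y_s,z}\,u_\star(z)$. Then*
$$\|u_\star^{(o)}\|_1\le\frac Cr\,\mathfrak F(\alpha,\alpha_3)\|u_\star\|_1,\qquad\|u-\overline u_\star\|_1\le\frac Cr\,\mathfrak F(\alpha,\alpha_3)\|u\|_1,\tag{3.1}$$
*where*
$$
\mathfrak F=\frac{e^{-(\min\{\alpha,\alpha_3\}/4)^2}}{\alpha^2\alpha_3}\quad\text{(narrowband)},\qquad
\mathfrak F=\frac{e^{-\alpha^2/32}+e^{-\alpha}}{\alpha^3}\quad\text{(broadband)}.
$$
*In fact one can take $C=0$, and the broadband restriction $\alpha_3>8\alpha/\theta$ of [5] is not needed.*

Indeed, each ball contains its center and, by disjointness, no other source. Hence $u_\star=u$ gives $u_\star^{(o)}=0$ and $\overline u_\star=u$.

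### 3.3. Proofs

Let $\nu=u_\star-u$. We use only that
$$\mathcal M\nu=0,\qquad\|u_\star\|_1\le\|u\|_1.\tag{3.2}$$

**Proof of Theorem 3.3 under (C).** Put $g(x)=\sum_z\nu(z)K(x-\Phi(z))$. The kernel $K$ is even and $\Phi$ is a volume preserving bijection of $\mathbb R^3$, so (C) gives $c_0\|g\|_{L^2}^2=\|\mathcal M\nu\|_2^2=0$. Hence
$$\widehat K(\xi)\sum_z\nu(z)e^{-i\xi\cdot\Phi(z)}=0\quad\text{for all }\xi.$$
Since $\widehat K>0$ and distinct exponentials are linearly independent, $\nu=0$. $\square$

This completes the proof in the setting of [5]. It does not use separation, so under (C) the estimate for clusters [5, Theorem 5.7] also holds, with zero on its left side. It shows as well that (C) cannot be an exact identity when $N_y<N_z$. For this reason we now treat (S), with no approximation.

Let $x_s=\Phi(y_s)$ and $\rho=1/(2\Lambda)$. By separation and (2.2), the open Euclidean balls $B_s=B(x_s,\rho)$ are disjoint. Fix a smooth function $\eta$, compactly supported in $B(0,\rho)$, with $0\le\eta\le1$ and $\eta(0)=1$. Define
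$$\chi_0(x)=(1-|x|^2)\eta(x),\qquad(\chi_1,\chi_2,\chi_3)(x)=\chi_0(x)\,x,\qquad\chi_{sj}(x)=\chi_j(x-x_s).$$
We pair vectors with functions by $\langle v,f\rangle=\sum_zv(z)f(\Phi(z))$. The local moments of the error, and their total size, are
$$a_{sj}=\langle\nu,\chi_{sj}\rangle,\qquad A=\sum_{s=1}^{N_s}\sum_{j=0}^3|a_{sj}|.$$
We also write
$$[f](x)=\max\{|f(x)|,\,|\nabla f(x)|,\,\|\nabla^2f(x)\|\},\qquad\|f\|_{C^2}=\sup_x\,[f](x),$$
with the operator norm for the Hessian.

The first lemma, proved in section 3.3.1, expresses minimality. It does not involve the kernel.

**Lemma 3.5.** *For every real $C^2$ function $f$ with $\|f\|_{C^2}<\infty$, we have $|\langle\nu,f\rangle|\le3A\|f\|_{C^2}$.*

Let $V$ be the real span of the functions $K(\cdot-\Phi(y))$, where $y$ runs over the sample points. By (2.1) and (3.2),
$$\langle\nu,q\rangle=0\quad\text{for all }q\in V.\tag{3.3}$$
The second lemma, proved in section 3.3.2, says that $V$ nearly contains the test functions.

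**Lemma 3.6.** *For every $\varepsilon>0$ there is $h_0=h_0(\varepsilon,\gamma,\Lambda)>0$ such that, if (S) holds with $h\le h_0$, there are functions $q_{sj}\in V$ with*
$$[\chi_{sj}-q_{sj}](x)\le\varepsilon\,(1+|x-x_s|)^{-4}\quad\text{for all }x,\ s,\ j.$$

**Proof of Theorem 3.3 under (S).** Apply Lemma 3.6 with $\varepsilon=(10\Lambda)^{-3}$, and set
$$f=\sum_{s,j}\operatorname{sign}(a_{sj})\,(\chi_{sj}-q_{sj}).$$
For $x'\in B_s$ we have $1+|x-x'|\le\frac32(1+|x-x_s|)$. Averaging over the disjoint balls $B_s$ gives
$$\sum_s(1+|x-x_s|)^{-4}\le\frac{(3/2)^4}{4\pi\rho^3/3}\int_{\mathbb R^3}\frac{dx'}{(1+|x-x'|)^{4}}=\frac{(3/2)^4}{\rho^{3}}\le41\Lambda^3.$$
Thus $\|f\|_{C^2}\le4\cdot41\Lambda^3\varepsilon<1/6$. By (3.3) and Lemma 3.5,
$$A=\langle\nu,f\rangle\le A/2.$$
So $A=0$, and Lemma 3.5 shows that $\nu$ annihilates every smooth, compactly supported function. The points $\Phi(z)$ are distinct, so $\nu=0$. $\square$

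#### 3.3.1. Proof of Lemma 3.5

Let $b=\sum_s\chi_{s0}$, so that $0\le b\le1$. Since $\langle u,\chi_{s0}\rangle=u(y_s)$, we obtain from (3.2) that
$$\langle|u_\star|,b\rangle\ge\sum_s|\langle u_\star,\chi_{s0}\rangle|=\sum_s|u(y_s)+a_{s0}|\ge\|u\|_1-A\ge\|u_\star\|_1-A.$$
Equivalently,
$$\langle|u_\star|,1-b\rangle\le A.\tag{3.4}$$

We may assume $\|f\|_{C^2}\le1$. Let $\ell_s$ be the first order Taylor polynomial of $f$ at $x_s$, and put $p=\sum_s\ell_s\chi_{s0}$. This is a combination of the $\chi_{sj}$ with coefficients in $[-1,1]$, so $|\langle\nu,p\rangle|\le A$.

On $B_s$ we have $|x-x_s|^2\le1-b$, and therefore
$$|f-p|=|(1-b)f+b(f-\ell_s)|\le(1-b)+\tfrac12|x-x_s|^2\le2(1-b).$$
The bound $|f-p|\le2(1-b)$ also holds outside the balls, where $b=p=0$. In particular $f-p$ vanishes at every $x_s$, so $\langle u,f-p\rangle=0$. Using (3.4), we conclude that
$$|\langle\nu,f\rangle|\le|\langle\nu,p\rangle|+|\langle u_\star,f-p\rangle|\le A+2A.\qquad\square$$

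#### 3.3.2. Proof of Lemma 3.6

We first show that for any nonempty open set $U\subset\mathbb R^3$, the translates $K(\cdot-t)$ with $t\in U$ span a dense subspace of $\mathcal S$. By the Hahn–Banach theorem, it suffices to show that a tempered distribution $T$ that annihilates them is zero.

By (2.4), the map $t\mapsto e^{-it\cdot\xi}\widehat K(\xi)$ is holomorphic from $\{t\in\mathbb C^3:|\operatorname{Im}t|<c\}$ into $\mathcal S$. Hence $(T*K)(t)=T(K(\cdot-t))$ is real analytic on $\mathbb R^3$. It vanishes on $U$, so it vanishes everywhere, and $\widehat K\,\widehat T=0$. Since $\widehat K$ is smooth and positive, every function in $C_c^\infty$ is $\widehat K$ times another such function. Thus $\widehat T$ annihilates $C_c^\infty$, and $T=0$.

We apply this to the eight boxes obtained from $(0,\frac1{6\Lambda})^2\times(\frac13,\frac23)$ by changing the signs of the coordinates. The norm $\|f\|_*=\sup_x(1+|x|)^4[f](x)$ is continuous on $\mathcal S$. So for each box $U$ and each $j\in\{0,1,2,3\}$, there are finitely many points $t^{(k)}\in U$ and real numbers $c_k$ with
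$$\Big\|\chi_j-\sum_kc_kK(\cdot-t^{(k)})\Big\|_*<\varepsilon.\tag{3.5}$$
Translation is continuous in $\mathcal S$. We can therefore choose $h_0>0$ so that these 32 inequalities remain true when each $t^{(k)}$ is moved by at most $\Lambda h_0$. This choice involves only $\varepsilon$, $\gamma$ and $\Lambda$.

Now fix a source $y_s$. The sides of $\mathfrak D$ have length at least 2, so $\mathfrak D$ contains an axis-parallel unit cube with a vertex at $y_s$. Choose the box $U$ in the corresponding octant. For $t\in U$,
$$\Phi^{-1}(x_s+t)=y_s+(t_\perp,\,t_3+\delta),\qquad|\delta|\le\Lambda|t_\perp|<\tfrac13,$$
and this point lies in the cube. By (S) and (2.2), for each $k$ there is a sample point $y^{(k)}$ with $|\Phi(y^{(k)})-x_s-t^{(k)}|\le\Lambda h_0$. Replace $t^{(k)}$ by $\Phi(y^{(k)})-x_s$ in (3.5) and translate by $x_s$. This proves the lemma, with $q_{sj}=\sum_kc_kK(\cdot-\Phi(y^{(k)}))$. $\square$

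## 4. Summary

The resolution estimates of [5] for separated sources hold in both regimes because the reconstruction is exact. In the continuum approximation this follows from the positivity of $\widehat K$. For the finite, sufficiently finely sampled matrix it follows from a Taylor expansion and the density of the translates of $K$. The argument gives no numerical value of $h_0$, and we make no claim about clusters of sources under (S). As in the analysis of [5], the data are noiseless and the sources lie on the mesh.

## Appendix A. Two examples

Both examples are in the narrowband regime, where $m_{y,z}=e^{-|y-z|^2/2}$.

### A.1. A sampling assumption is necessary

Let $\mathfrak D_z=\mathbb Z^3\cap\mathfrak D$, with two samples $y_\pm=(\pm2,0,0)\in\mathfrak D$ and one unit source at the origin. Adding the two constraints in (2.5) gives
$$\sum_zv(z)q(z)=2e^{-2},\qquad q(z)=m_{y_+,z}+m_{y_-,z}.$$
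We have $q(y_\pm)=1+e^{-8}$, while $0<q\le e^{-1/2}+e^{-2}<1$ at all other mesh points. Hence $\|v\|_1\ge2e^{-2}/(1+e^{-8})$, and equality forces $v$ to be supported in $\{y_+,y_-\}$. The vector with entries $e^{-2}/(1+e^{-8})$ at these two points is feasible and attains the bound.

Since $\mathcal I_{0,y_\pm}<3/4$, we get $u_\star^{(o)}=u_\star\neq0$ for $r=1/4$. A single source is separated for all $\alpha,\alpha_3$, and $\mathfrak F\to0$ as they grow. So (3.1) fails for every constant $C$.

### A.2. The interaction coefficient

The proof in [5] passes through the bound $\mathcal I(Y)\le C\,\mathfrak F(\alpha,\alpha_3)$ of its Lemma 5.9. Here $\mathcal I(Y)$ is the maximum, over mesh points $z$, of the sum of $\mathcal I_{z,y_s}$ over all sources except the one most correlated with $z$.

Under (C) we have $\mathcal I_{z,z'}=e^{-|z-z'|^2/4}$. Take two sources at $(\pm\alpha/2,0,0)$, let $\alpha_3=\alpha$, and suppose that the origin is a mesh point. Then
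$$\mathcal I(Y)\ge e^{-\alpha^2/16}=\alpha^3\,\mathfrak F(\alpha,\alpha).$$
Thus the algebraic factor in the narrowband $\mathfrak F$ cannot be obtained from the interaction coefficient with $C$ independent of $\alpha$. Corollary 3.4 shows that the estimates (3.1) are nevertheless correct.
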